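\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}
\def\calI{\mathcal{I}}
\def\calU{\mathcal{U}}
\def\eps{\varepsilon}

\title{Near-Linear Algorithms for the Bichromatic Two-Center Problem for Pairs of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the bichromatic two-center problem, the input is $n$ pairs of points in the plane. Each pair must be split between two congruent disks, and the common radius is to be minimized. The fastest known exact algorithm takes $O(n^2\log^2 n)$ time, and the fastest known $(1+\eps)$-approximation takes $O(n+(1/\eps)^3\log^2(1/\eps))$ time. We solve the problem exactly in $O(n\log^4 n)$ deterministic time, or in $O(n\log^3 n)$ expected time. We also obtain a deterministic $(1+\eps)$-approximation in $O(n+(1/\eps)^{5/2}\log^4(1/\eps))$ time.
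\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ pairs of points in the plane. Two disks \emph{bichromatically cover} $S$ if, for each pair, one of its points lies in the first disk and the other lies in the second. The \emph{bichromatic 2-center problem} asks for two congruent disks of minimum radius with this property.

Arkin et al.~\cite{Arkin} introduced the problem and solved it in $O(n^3\log^2 n)$ time. Wang and Xue~\cite{WX} lowered the bound to $O(n^2\log^2 n)$ and gave a $(1+\eps)$-approximation of $O(n+(1/\eps)^3\log^2(1/\eps))$ time. To our knowledge neither bound has been improved; see the recent account in~\cite{Lee}. We give the first subquadratic exact algorithms. One is deterministic and takes $O(n\log^4 n)$ time. The other is randomized, is always correct, and takes $O(n\log^3 n)$ expected time. As a consequence, the approximation time drops to $O(n+(1/\eps)^{5/2}\log^4(1/\eps))$. No general position assumption is needed.

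\paragraph{Related Work.}
Without the pairing we have the planar 2-center problem. Sharir~\cite{Sharir} found the first near-linear algorithm for it. After improvements by Eppstein~\cite{Eppstein}, Chan~\cite{Chan}, Wang~\cite{Wang}, and Choi and Ahn~\cite{CA}, an optimal $O(n\log n)$ bound was reached by Cho, Oh, Wang, and Xue~\cite{Cho}. These algorithms do not enforce the requirement that each disk contain a point of every pair. Bichromatic center problems have also been studied on graphs~\cite{SZ} and with strips in place of disks~\cite{Lee}.

We keep the framework of~\cite{Sharir,Eppstein,Chan} in the form given to it by Wang and Xue: a distant case, a nearby case, and a matrix of angular partitions for the latter. We also use the observation of Arkin et al.\ that pairs lying in a common disk define a star-shaped set of allowed centers. Our main new ingredient is Lemma~\ref{lem:cand}, which shows that $O(n)$ candidate centers serve all entries of the matrix at once. Longest coverable prefixes, which define some of our candidates, are also used in~\cite{Cho}, for points sorted along a line.

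\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and collects basic tools. Section~\ref{sec:exact} gives the exact algorithms, and Section~\ref{sec:approx} derives the approximation.

\section{Preliminaries}\label{sec:pre}

Let $P$ be the list of the $N=2n$ points of $S$, with repetitions. Let $r^*$ be the optimal radius, and let $\tilde r\ge r^*$ be the radius of the smallest disk enclosing $P$, which can be found in $O(n)$ time~\cite{MegiddoLP}. We have $r^*=0$ only if all pairs coincide, so we assume $r^*>0$. As usual for parametric search, we work on a real RAM that finds roots of constant-degree polynomials in constant time.

For the radius $r$ under consideration, $D(c)$ is the closed disk of radius $r$ centered at $c$. For a point set $A$ and a set $S'\subseteq S$, put
\[
\calI(A)=\bigcap_{p\in A}D(p),\qquad \calU(S')=\bigcap_{(a,b)\in S'}\bigl(D(a)\cup D(b)\bigr),\qquad \calU=\calU(S).
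\]
Thus $c\in\calI(A)$ means that $D(c)$ contains $A$, and $c\in\calU$ means that $D(c)$ contains a point of every pair. The following criterion holds for any two disks.

\begin{lemma}[Wang and Xue~\cite{WX}]\label{lem:crit}
Two disks bichromatically cover $S$ if and only if their union contains $P$ and each of them contains a point of every pair.
\end{lemma}
\begin{proof}
For one pair, consider the containment graph between its two points and the two disks. Such a graph has a perfect matching exactly when it has no isolated vertex.
\end{proof}

For a unit vector $u$, we have $c+ru\in D(c')$ if and only if $2r\langle u,c'-c\rangle\ge|c'-c|^2$. This gives the next fact.

\begin{observation}\label{obs:arc}
Let $D\ne D'$ be congruent disks. If $\partial D\cap D'$ is nonempty, it is an arc of angle less than $\pi$, whose endpoints are on $\partial D'$ and whose other points are interior to $D'$. In particular, a disk congruent to $D$ that contains the endpoints of an arc of $\partial D$ of angle at most $\pi$ contains the whole arc.
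\end{observation}

\paragraph{Envelopes.}
The left and right halves of $\partial D(p)$ are the graphs $x=f_p(y)$ and $x=g_p(y)$, where
\[
f_p(y)=p_x-\sqrt{r^2-(y-p_y)^2},\qquad g_p(y)=p_x+\sqrt{r^2-(y-p_y)^2}.
\]
The \emph{envelopes} of a set $Q$ are the convex function $f_Q=\max_{p\in Q}f_p$ and the concave function $g_Q=\min_{p\in Q}g_p$, taken on the common domain. Then $\calI(Q)=\{(x,y):f_Q(y)\le x\le g_Q(y)\}$.

The difference $g_p-g_{p'}$ is strictly increasing if $p_y>p'_y$ and constant if $p_y=p'_y$. Hence, with ties broken by index, each $p$ attains $g_Q$ on one interval. We call that interval a \emph{piece} with \emph{label} $p$. The same applies to $f_Q$. Envelopes can be merged in linear time, and so built in $O(|Q|\log|Q|)$ time (cf.~\cite{HS}). We store them in balanced search trees.

\begin{lemma}\label{lem:env}
Suppose the envelopes of sets $Q,Q'$ of size $O(n)$ are given.
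\begin{enumerate}
\item For a point $b$ and $h\in\{f_b,g_b\}$, the sets $\{y:h\le g_Q\}$ and $\{y:h\ge f_Q\}$, and their versions with strict inequalities, are intervals computable in $O(\log n)$ time. Hence $\partial D(b)\cap\calI(Q)$ is computable in $O(\log n)$ time.
\item The set $\{y:f_Q\le g_{Q'}\}$ is an interval computable in $O(\log^2 n)$ time. Hence the $y$-range of $\calI(Q)\cap\calI(Q')$ is computable in $O(\log^2 n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Each set $H_p=\{y:h\le g_p\}$ is an interval, because $g_p-h$ is monotone or concave. So $H=\bigcap_{p\in Q}H_p$ is an interval, and it agrees with $H_p$ on the piece labeled $p$. If $H_p$ misses that piece, it tells us on which side of the piece $H$ must lie. Binary search therefore finds both ends of $H$. The other sets in (1) are treated alike.

For (2), search the pieces of $f_Q$ in the same way, computing $H_p=\{y:f_p\le g_{Q'}\}$ by (1). The $y$-range is the intersection of four intervals of this kind.
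\end{proof}

\paragraph{Parametric search.}
Every point or value that we compute for a given $r$ is determined by $r$ and $O(1)$ fixed points. Our algorithms thus access $r$ through \emph{tests} of constant complexity, each of which changes its outcome at $O(1)$ \emph{critical values} of $r$. A \emph{stage of length $h$} consists of $O(n\log n)$ independent tasks, each making at most $h$ successive tests. For example, sorted lists can be merged in one stage of length $O(\log n)$, by one binary search per element. We use the following form of the technique of Megiddo~\cite{Megiddo} and Cole~\cite{Cole}.

\begin{lemma}\label{lem:param}
Let $\rho>0$. Suppose an algorithm decides whether $r\ge\rho$, for $0<r<\tilde r$, in time $T=\Omega(n\log n)$. Suppose also that it can be rearranged so that its tests form stages of lengths $h_1,\dots,h_t$. Then $\min\{\rho,\tilde r\}$ can be computed in $O(T\sum_s(h_s+\log n))$ time, plus the running time of the rearranged algorithm.
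\end{lemma}
\begin{proof}
Maintain $r_1<\min\{\rho,\tilde r\}\le r_2$, starting from $r_1=0$ and $r_2=\tilde r$. Simulate the rearranged algorithm for all $r\in(r_1,r_2)$ at once. A test splits into $O(1)$ comparisons of $r$ with critical values. Within a stage, give weight $2^{-k}$ to a task waiting for its $k$th comparison. One decision at the weighted median of the pending values resolves comparisons carrying half of the weight, so the total weight shrinks by a factor $3/4$. The stage therefore ends after $O(h_s+\log n)$ decisions.

In the end the answer is the same for all $r\in(r_1,r_2)$. It is negative just above $r_1$, so $\min\{\rho,\tilde r\}=r_2$.
\end{proof}

\section{The Exact Algorithm}\label{sec:exact}

Two copies of the smallest enclosing disk give a solution of radius $\tilde r$, so we only look for better ones. From now on $0<r<\tilde r$, and thus \emph{no disk of radius $r$ contains $P$}.

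Suppose $r^*<\tilde r$. Let $D_1^*,D_2^*$ be an optimal solution whose centers $c_1^*,c_2^*$ are as close as possible, and let $\delta^*>0$ be their distance. Following~\cite{Eppstein,WX}, we distinguish the \emph{distant case} $\delta^*\ge r^*$ from the \emph{nearby case} $\delta^*<r^*$. A disk around the midpoint of the centers shows that
\begin{equation}\label{eq:rt}
\tilde r\le r^*+\delta^*/2.
\end{equation}

Take a square grid of spacing $\tau=\tilde r/20$, shifted so that no point of $P$ lies on a grid line. A suitable shift is found by sorting the coordinates modulo $\tau$. Let $G$ be the $O(1)$ grid vertices within distance $3\tilde r$ of the center of the smallest enclosing disk. Each of $c_1^*$, $c_2^*$, and their midpoint is within distance $\tau$ of a point of $G$.

In each case $G$ yields $O(1)$ subproblems. All their solutions bichromatically cover $S$, and in the case that applies, one of them has radius $r^*$. We solve all subproblems and keep the best solution. In the distant case both centers are confined to curves, and the decision problem becomes a rectangle covering problem. In the nearby case we construct $O(n)$ candidate centers without looking at the pairing, and then test all of them against the pairs together.

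\subsection{The Distant Case}

Let $X,Y$ be nonempty point sets. A bichromatic cover $D(c_1),D(c_2)$ is \emph{pinned to $(X,Y)$} if $c_1\in\partial\calI(X)$ and $c_2\in\partial\calI(Y)$. In other words, each disk contains its set and has a point of that set on its boundary. Scaling each disk up about that point keeps the cover pinned. By compactness, the radii of pinned covers therefore form an interval $[\rho(X,Y),\infty)$, where $\rho(X,Y)=\infty$ if there is none.

For $\gamma,\gamma'\in G$, let $X_{\gamma\gamma'}=\{p\in P:|p-\gamma'|-|p-\gamma|\ge2\tau\}$.

\begin{lemma}\label{lem:far}
In the distant case, $r^*=\rho(X_{\gamma\gamma'},X_{\gamma'\gamma})$ for some $\gamma,\gamma'\in G$.
\end{lemma}
\begin{proof}
Choose $\gamma$ and $\gamma'$ within distance $\tau$ of $c_1^*$ and $c_2^*$, respectively. A point of $X_{\gamma\gamma'}$ is at least as close to $c_1^*$ as to $c_2^*$, so it lies in $D_1^*$.

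Some $a\in P\cap\partial D_1^*$ satisfies $\langle a-c_1^*,c_2^*-c_1^*\rangle\le0$. Otherwise $c_1^*$ could move toward $c_2^*$ without losing a point. By $\delta^*\ge r^*$ and \eqref{eq:rt},
\[
|a-c_2^*|-|a-c_1^*|\ge\sqrt{(r^*)^2+(\delta^*)^2}-r^*\ge(\sqrt2-1)\delta^*\ge\tfrac23(\sqrt2-1)\tilde r>4\tau .
\]
Hence $a\in X_{\gamma\gamma'}$. The argument for $D_2^*$ is symmetric, so the optimal cover is pinned.
\end{proof}

\begin{lemma}\label{lem:pin}
For nonempty sets $X,Y$ of size $O(n)$, the value $\min\{\rho(X,Y),\tilde r\}$ can be computed in $O(n\log^2 n)$ time.
\end{lemma}
\begin{proof}
We first decide whether $r\ge\rho(X,Y)$. Build $\calI(X)$ and $\calI(Y)$, and answer no if either is empty. Each boundary consists of a left and a right chain, and we try the four ways of placing $c_1$ and $c_2$ on them. The centers are then specified by their heights $y_1,y_2$.

The point $(g_X(y),y)$ lies in $D(p)$ exactly when $f_p(y)\le g_X(y)$ holds and $g_p(y)<g_X(y)$ fails. By Lemma~\ref{lem:env}, these heights form at most two intervals, found in $O(\log n)$ time. The other chains are analogous. So for each pair of $S$, the points $(y_1,y_2)$ at which the disks fail to cover it bichromatically form $O(1)$ axis-parallel rectangles.

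It remains to check whether $O(n)$ rectangles cover the parameter rectangle. Sort their coordinates, and give each distinct coordinate and each gap its own integer rank, which takes care of open and closed sides. The standard segment-tree sweep~\cite{PS} then finds an uncovered point, if there is one. The decision takes $O(n\log n)$ time.

For the optimization we follow the scheme of~\cite{Eppstein,WX}. The vertices of $\calI(X)$ lie on the farthest-point Voronoi diagram of $X$. The cyclic sequence of its arcs changes only when $r$ is the smallest enclosing radius of $X$, or the distance from a vertex of the diagram to its farthest sites. A binary search over these $O(n)$ values for $X$ and $Y$ fixes both sequences with $O(\log n)$ decisions.

We now simulate the rest as in Lemma~\ref{lem:param}. Splitting the boundaries into chains and computing the intervals take $O(1)$ stages of length $O(\log n)$. Cole's parametric sorting~\cite{Cole} sorts the coordinates with $O(\log n)$ decisions and $O(n\log n)$ further time. The sweep makes no tests. Thus $O(\log n)$ decisions suffice in all.
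\end{proof}

\subsection{The Nearby Case}

A \emph{frame} is a choice of an origin $o\in G$, together with a choice of whether to exchange the coordinate axes. There are $O(1)$ frames, and we fix one. No point of $P$ is on the $x$-axis. Let $m$ points lie above it and $m'=N-m$ below it.

Let $\sigma=(s_1,\dots,s_N)$ list $P$ clockwise around $o$, starting at the negative $x$-axis, with ties broken arbitrarily. The points above the axis come first. Let $\bar\sigma$ be the reversed list. A \emph{cell} is an index pair $(i,j)$ with $0\le i\le m$ and $0\le j\le m'$. Define
\[
R_{ij}=\{s_k:i<k\le N-j\},\quad L_{ij}=P\setminus R_{ij},\quad K_{ij}=\calI(L_{ij}\cup\{o\}),\quad K'_{ij}=\calI(R_{ij}\cup\{o\}).
\]
So $L_{ij}$ consists of the first $i$ and the last $j$ points of $\sigma$. The cell is \emph{feasible} for $r$ if both $K_{ij}$ and $K'_{ij}$ meet $\calU$. By Lemma~\ref{lem:crit}, a feasible cell yields a bichromatic cover. Let $M[i,j]\ge r^*$ be the least radius for which the cell is feasible. Up to indexing, $M$ is the matrix of Wang and Xue, and the next lemma is a version of their reduction.

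\begin{lemma}\label{lem:near}
In the nearby case, $r^*=\min_{i,j}M[i,j]$ for some frame.
\end{lemma}
\begin{proof}
Let $r=r^*$, and take $o\in G$ within distance $\tau$ of the midpoint of the centers. By \eqref{eq:rt}, both centers are within distance $r/2+3r/40<r/\sqrt2$ of $o$. Write $c_k^*=(x_k,y_k)$. Choose the axes and the numbering of the disks so that $x_2-x_1\ge|y_2-y_1|$; then $x_2>x_1$.

The disk $D_k^*$ meets the $x$-axis in $[x_k-w_k,x_k+w_k]$, where $w_k=\sqrt{r^2-y_k^2}$. Since $|y_k|<r/\sqrt2$, we have $|w_1-w_2|<x_2-x_1$. So $D_1^*$ reaches strictly farther along the negative $x$-axis, and $D_2^*$ reaches strictly farther along the positive one.

At most two rays from $o$ leave both disks at the same point. By continuity there is exactly one on each side of the axis. These two rays split $P$ into sets $L_{ij}\subseteq D_1^*$ and $R_{ij}\subseteq D_2^*$, so $(i,j)$ is feasible.
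\end{proof}

We will find all feasible cells for a given $r$ in $O(n\log^2 n)$ time. We describe the treatment of the sets $K_{ij}$. The sets $K'_{ij}$ are handled by reflecting in the $y$-axis, which exchanges the roles of $L$ and $R$.

\subsubsection{A Linear Number of Candidate Centers}

Call a cell \emph{admissible} if $K'_{ij}\ne\emptyset$. Increasing $i$ or $j$ preserves admissibility. \emph{Diagonal} $d$ consists of the cells with $i-j=d$. If it has an admissible cell, the one with the smallest $i$ is its \emph{threshold cell} $(i_d,j_d)$.

For $c\in D(o)$, let $e(c)$ be the distance from $o$ to the point where the negative $x$-axis leaves $D(c)$. The set $C\subseteq D(o)$ of \emph{candidates} consists of the following points.
\begin{description}
\item[Type 0.] The points of $\partial D(o)\cap\partial D(p)$, for every $p\in P$.
\item[Type 1.] For every $b=s_l$, the endpoints of the last nonempty arc in the nested sequence
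\[
J_k(b)=\partial D(b)\cap\calI(\{o,s_1,\dots,s_k\}),\qquad k=0,\dots,l-1,
\]
if one exists. We also take the points defined in the same way from $\bar\sigma$.
\item[Type 2.] One minimizer of $e$ over $K_{ij}$, whenever $K_{ij}\neq\emptyset$ and $(i,j)$ is a threshold cell or has $i=0$ or $j=0$.
\end{description}
Clearly $|C|=O(n)$. The sets $J_k(b)$ are connected, since apart from full circles they are intersections of arcs of angle less than $\pi$.

Let $D$ be a disk of radius $r$ with $o$ in its interior. Let $q$ be the point where the negative $x$-axis leaves $D$. For $p\in P$, let $\hat p$ be the point where the ray from $o$ through $p$ leaves $D$. Let $\alpha(p)\in(0,2\pi)$ be the angle of the arc of $\partial D$ running clockwise from $q$ to $\hat p$. The function $\alpha$ is nondecreasing along $\sigma$.

\begin{lemma}\label{lem:half}
Suppose $(i,j)$ is admissible and $L_{ij}\subseteq D$. If $u,v\in R_{ij}$ are not interior to $D$, then $\alpha(v)-\alpha(u)<\pi$.
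\end{lemma}
\begin{proof}
Let $D'$ be a disk of radius $r$ containing $R_{ij}\cup\{o\}$. By convexity it contains $\hat u$ and $\hat v$. Suppose $\alpha(v)-\alpha(u)\ge\pi$. Then the clockwise arc from $\hat v$ through $q$ to $\hat u$ has angle at most $\pi$, so it lies in $D'$ by Observation~\ref{obs:arc}.

Every $p\in L_{ij}$ precedes $u$ or follows $v$ in $\sigma$, so $\hat p$ is on this arc. Since $p\in D$, the point $p$ lies on the segment $o\hat p$, and hence in $D'$. Thus $D'$ contains $P$, contradicting $r<\tilde r$.
\end{proof}

\begin{lemma}\label{lem:cand}
Let $(i,j)$ be admissible and $c_0\in K_{ij}$. Then there is a candidate $c\in C$ with $P\cap D(c_0)\subseteq D(c)$.
\end{lemma}
\begin{proof}
Let $A=(P\cap D(c_0))\cup\{o\}$. We must find a candidate in the nonempty set $\calI(A)$. Since $P$ is not coverable, $L_{ij}\ne\emptyset$, so $A\ne\{o\}$. If $\calI(A)$ meets $\partial D(o)$, the intersection is an arc whose endpoints have type 0. So assume that $\calI(A)$ lies in the interior of $D(o)$.

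Let $c$ minimize $e$ over $\calI(A)$. We use the notation $q,\hat p,\alpha$ for $D=D(c)$, and show that $c\in C$. Call the points of $A\cap\partial D$ \emph{tight}. They belong to $P$, so none of them is $q$.

Suppose all tight points lay on an arc of angle less than $\pi$ avoiding $q$. Then some vector $w$ would satisfy $\langle w,q-c\rangle<0$ and $\langle w,p-c\rangle>0$ for all tight $p$. A small translation of $D$ along $w$ would keep $A$ and lose $q$, decreasing $e$. Hence tight points exist, and the first and last of them in $\sigma$, say $a$ and $b$, satisfy
\begin{equation}\label{eq:gap}
\alpha(b)-\alpha(a)\ge\pi.
\end{equation}
The clockwise arc $\Gamma$ from $b$ to $a$ therefore has angle at most $\pi$, and $q$ is in its relative interior. By Lemma~\ref{lem:half}, $a$ and $b$ are not both in $R_{ij}$. Two cases remain.

\smallskip\noindent\emph{Case 1: exactly one of $a,b$ is in $R_{ij}$.}
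Reversing the order if necessary, assume $b=s_l\in R_{ij}$. Then $a$ is among $s_1,\dots,s_i$. Let $k<l$ be the largest index with $c\in J_k(b)$, so $k\ge i$. We claim that $J_k(b)$ is the last nonempty arc of its sequence.

This is clear if $k=l-1$. Otherwise $u=s_{k+1}$ lies in $R_{ij}$, precedes $b$, and is outside $D$. Suppose $c'\in J_{k+1}(b)$, and let $D'=D(c')\ne D$. The arc $\partial D\cap D'$ has $b$ as an endpoint. It contains $a$, and hence $\Gamma$. So it runs clockwise from $b$ through an angle less than $\pi$.

The point $\hat u$ lies strictly between $o$ and $u$, both of which are in $D'$. So $\hat u$ is interior to $D'$, which means that it lies on this arc and differs from $b$. On the other hand, Lemma~\ref{lem:half} gives $0<\alpha(b)-\alpha(u)<\pi$, so the clockwise angle from $b$ to $\hat u$ exceeds $\pi$. This contradiction proves the claim.

Since $a$ is tight and $a\ne b$, the point $c$ is an endpoint of the arc $\partial D(b)\cap D(a)$, which contains $J_k(b)$. Therefore $c$ is an endpoint of $J_k(b)$ and has type 1.

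\smallskip\noindent\emph{Case 2: $a,b\in L_{ij}$.}
By Observation~\ref{obs:arc}, any other disk of radius $r$ containing $a$ and $b$ has $q$ in its interior. So $c$ is the unique minimizer of $e$ over $\calI(\{o,a,b\})$. It is thus the unique minimizer over $K_{i'j'}$ whenever $i'\le i$, $j'\le j$, and $a,b\in L_{i'j'}$. It suffices to find such a cell among those used for type 2.

If $a$ and $b$ are on the same side of the $x$-axis, take $(i,0)$ or $(0,j)$. Otherwise $a=s_{i_0}$ and $b=s_{N+1-j_0}$, with $1\le i_0\le i$ and $1\le j_0\le j$. The cell $(i_0-1,j_0-1)$ is not admissible: its left set lies in $D$ and its right set contains $a$ and $b$, so Lemma~\ref{lem:half} would contradict \eqref{eq:gap}.

Choose a coordinatewise minimal admissible cell $(i',j')$ in $[i_0,i]\times[j_0,j]$. If $i'>i_0$ or $j'>j_0$, minimality implies that $(i'-1,j'-1)$ is not admissible. If $(i',j')=(i_0,j_0)$, we have just shown the same. So $(i',j')$ is a threshold cell, and $c$ has type 2.
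\end{proof}

\subsubsection{Computing the Candidates}

A \emph{prefix set} consists of $o$ and an initial segment of $\sigma$, of $\bar\sigma$, or of one of the two corresponding lists of the reflected instance. Each $K_{ij}$ and each $K'_{ij}$ has the form $\calI(Q)\cap\calI(Q')$ for two prefix sets $Q,Q'$.

\begin{lemma}\label{lem:prefix}
In $O(n\log^2 n)$ time we can build search trees for the envelopes of all prefix sets. Afterwards, for prefix sets $Q,Q'$ and $K=\calI(Q)\cap\calI(Q')$, we can
\begin{enumerate}
\item decide whether $K=\emptyset$ in $O(\log n)$ time, and
\item find a minimizer of $e$ over $K$, if $K\ne\emptyset$, in $O(\log^2 n)$ time.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $Q_k=\{o,s_1,\dots,s_k\}$; the other lists and the left envelopes are treated alike. Build a balanced tree on $(o,s_1,\dots,s_N)$, with the envelope of each subtree at its root. This takes $O(n\log n)$ time.

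We obtain $g_{Q_k}$ from $g_{Q_{k-1}}$ by restricting the domain and writing the label $s_k$ over the interval $E_k=\{y:g_{s_k}<g_{Q_{k-1}}\}$. The set $Q_{k-1}$ is a union of $O(\log n)$ subtrees, so Lemma~\ref{lem:env} gives each $E_k$ in $O(\log^2 n)$ time, independently of the others. Sort the endpoints of all $E_k$ and of all domains. Then perform the updates in order on a search tree made persistent by path copying~\cite{ST}. Each update takes $O(1)$ splits and joins, and compares only ranks. Finally, compute the $y$-range of every $\calI(Q_k)$ by Lemma~\ref{lem:env}.

(1) This is a variant of the convex intersection test of Chazelle and Dobkin~\cite{CD}. Let $Z$ be the intersection of the $y$-ranges of $\calI(Q)$ and $\calI(Q')$, and assume $Z\neq\emptyset$. At a height in $Z$, the two horizontal sections are disjoint exactly when $f_Q>g_{Q'}$ or $f_{Q'}>g_Q$. These conditions define disjoint relatively open subsets of $Z$. So $K=\emptyset$ if and only if one of them holds on all of $Z$. It thus suffices to minimize over $Z$ a sum $F_1+F_2$ of two convex functions stored in search trees.

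Descend both trees, shrinking $Z$ while keeping a minimizer in it. If a current breakpoint is not interior to $Z$, move to the child on the side of $Z$. Otherwise let $y_1\le y_2$ be the current breakpoints, say of $F_1$ and $F_2$ respectively. Add a subgradient of $F_1$ at $y_1$ and one of $F_2$ at $y_2$.
\begin{itemize}
\item If the sum is nonnegative, $F_1+F_2$ has a nonnegative subgradient at $y_2$, and we discard $y>y_2$.
\item If it is negative, $F_1+F_2$ has a negative subgradient at $y_1$, and we discard $y<y_1$.
\end{itemize}
Every step descends one tree. Once one tree is reduced to a single piece, a binary search in the other finishes the job.

(2) Find the $y$-range of $K$ by Lemma~\ref{lem:env}. We have $e(x,y)=g_o(y)-x$, so over this range we must minimize
\[
\max_{p\in Q\cup Q'}\bigl(g_o(y)-g_p(y)\bigr).
\]
The term for $p$ is decreasing if $p$ is above the axis, increasing if $p$ is below it, and zero if $p=o$. At a given $y$ we find the largest term in $O(\log n)$ time. It either tells us on which side the minimum lies or, if $p=o$, shows that $y$ is a minimizer. Binary searches over the breakpoints of $g_Q$ and then of $g_{Q'}$ leave a problem of constant size.
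\end{proof}

Each threshold cell is now found by a binary search along its diagonal, using Lemma~\ref{lem:prefix}(1). The type 1 candidates of a point $b$ are found by a binary search over $k$, using Lemma~\ref{lem:env}(1). Each type 2 candidate is given by Lemma~\ref{lem:prefix}(2). These are $O(n)$ searches of $O(\log^2 n)$ time each, so $C$ is computed in $O(n\log^2 n)$ time.

\subsubsection{Testing the Candidates}

For $c\in C$, let $(i(c),j(c))$ be the coordinatewise largest cell with $c\in K_{i(c)j(c)}$. Two binary searches over prefix sets find it in $O(\log^2 n)$ time. Call $c$ \emph{useful} if this cell is admissible and $c\in\calU$. The first condition can be read off the threshold cells. For the second, we avoid constructing $\calU$ by showing that the pairs relevant to $c$ lie in $O(\log n)$ groups, each contained in one disk.

\begin{lemma}\label{lem:test}
The useful candidates can be found in $O(n\log^2 n)$ time.
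\end{lemma}
\begin{proof}
The cell $(m,m')$ is admissible, and any admissible cell is joined to it by a monotone path of admissible cells. So the diagonals having a threshold cell form an interval of integers. For consecutive such diagonals we have $i_{d+1}\ge i_d$, since otherwise $(i_{d+1},j_{d+1}+1)$ would be an earlier admissible cell on diagonal $d$. Likewise $j_{d+1}\le j_d$, since otherwise $(i_d+1,j_d)$ would be an earlier admissible cell on diagonal $d+1$.

Hence both ends of the window $W_d=R_{i_dj_d}$ move forward in $\sigma$ as $d$ grows. For each pair of $S$, the values $d$ for which $W_d$ contains both of its points form an interval, which we find by binary search on the indices. Build a balanced search tree whose nodes are these diagonals. Store each pair with a nonempty interval at the highest node in its interval, and let $S_d$ be the set stored at $d$.

By Lemma~\ref{lem:prefix}, find a point $z_d\in K'_{i_dj_d}$. All points of $S_d$ lie in $D(z_d)$, so $\calU(S_d)$ is star-shaped about $z_d$, as observed in~\cite{Arkin}. Explicitly, let $t_p(\varphi)$ be the distance from $z_d$ at which the ray in direction $\varphi$ leaves $D(p)$. Then $\calU(S_d)$ extends in direction $\varphi$ to the distance
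\[
\min_{(a,b)\in S_d}\max\{t_a(\varphi),t_b(\varphi)\}.
\]
This is a lower envelope of continuous functions, any two of which change order $O(1)$ times when ties are broken by index. A lower envelope of $k$ such functions has $O(k\log^*k)$ pieces and is computed by divide and conquer in $O(k\log k\log^*k)$ time~\cite{SA}. The sets $S_d$ are disjoint, so all the envelopes take $O(n\log n\log^*n)$ time. Membership in one $\calU(S_d)$ is then tested in $O(\log n)$ time.

Let $c$ be a candidate whose cell is admissible, and let $d=i(c)-j(c)$. Any pair missed by $D(c)$ has both points in $R_{i(c)j(c)}\subseteq W_d$. Its interval thus contains $d$, so it is stored on the path from the root to $d$. Therefore $c\in\calU$ if and only if $c\in\calU(S_{d'})$ for all $O(\log n)$ nodes $d'$ on that path. This takes $O(\log^2 n)$ time per candidate.
\end{proof}

\begin{lemma}\label{lem:dec}
For $0<r<\tilde r$, the feasible cells form an interval in each row. All these intervals can be computed in $O(n\log^2 n)$ time.
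\end{lemma}
\begin{proof}
We claim that $(i,j)$ is feasible if and only if some useful candidate $c$ has $i(c)\ge i$ and $j(c)\ge j$, and the corresponding condition holds in the reflected instance. Such a $c$ lies in $K_{ij}\cap\calU$, which proves sufficiency.

Conversely, a feasible cell is admissible and has a point $c_0\in K_{ij}\cap\calU$. The candidate $c$ given by Lemma~\ref{lem:cand} covers every point of $P$ that $c_0$ covers. So $c\in K_{ij}\cap\calU$. Its cell dominates $(i,j)$ and is therefore admissible, so $c$ is useful. The reflected condition follows in the same way.

In each row, the first condition holds on an initial segment of the columns and the reflected one on a final segment. Running maxima over the useful candidates give all these segments in $O(n)$ time.
\end{proof}

\subsubsection{Finding the Minimum of $M$}

Let $\mu=\min\{\tilde r,\min_{i,j}M[i,j]\}$. We give two ways of computing it.

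\begin{lemma}\label{lem:det}
The value $\mu$ can be computed deterministically in $O(n\log^4 n)$ time.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:dec} decides whether $r\ge\min_{i,j}M[i,j]$. We arrange its tests into stages.

The subtree envelopes and the sorting in Lemma~\ref{lem:prefix}, and the radial envelopes in Lemma~\ref{lem:test}, are computed by $O(\log n)$ levels of merging. Each level takes $O(1)$ stages of length $O(\log n)$.

Each of the following takes $O(1)$ stages of length $O(\log^2 n)$, with $O(n)$ independent tasks: the intervals $E_k$, the $y$-ranges, the threshold cells, the candidates, their cells $(i(c),j(c))$, the points $z_d$, and the membership queries. All other steps handle only indices and ranks.

Lemma~\ref{lem:param} thus uses $O(\log^2 n)$ decisions of $O(n\log^2 n)$ time each. The rearranged algorithm itself takes $O(n\log^3 n)$ time.
\end{proof}

The second way is random sampling in the matrix, in the manner of Eppstein~\cite{Eppstein}.

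\begin{lemma}\label{lem:rand}
The value $\mu$ can be computed in $O(n\log^3 n)$ expected time.
\end{lemma}
\begin{proof}
We first show that an entry $M[i,j]<\tilde r$ equals $\rho(L_{ij}\cup\{o\},R_{ij}\cup\{o\})$. A cover pinned to these sets makes the cell feasible. Conversely, let $r=M[i,j]$, $c_1\in K_{ij}\cap\calU$, and $c_2\in K'_{ij}\cap\calU$. Since $r<\tilde r$, we have $c_2\notin K_{ij}$. Move $c_1$ straight toward $c_2$ until it is on $\partial K_{ij}$. Its disk still contains $L_{ij}$, and by convexity it loses no point of $R_{ij}$. So $c_1$ stays in $\calU$. Moving $c_2$ likewise gives a pinned cover. Hence Lemma~\ref{lem:pin} evaluates such an entry in $O(n\log^2 n)$ time.

Start with $r=\tilde r$. Run the algorithm of Lemma~\ref{lem:dec} infinitesimally below $r$; the outcome of each test there is found in constant time from its critical values. This gives, row by row, the cells with $M[i,j]<r$. If there are none, return $r$. Otherwise choose one uniformly at random, set $r$ to its entry, and repeat.

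With probability at least $1/2$, a round removes at least half of the remaining cells. There are $O(n^2)$ cells, so the expected number of rounds is $O(\log n)$.
\end{proof}

By Lemmas~\ref{lem:far} and~\ref{lem:near}, $r^*$ is the smallest of $\tilde r$, the $O(1)$ values $\rho(X_{\gamma\gamma'},X_{\gamma'\gamma})$ with both sets nonempty, and the $O(1)$ values $\mu$. If $r^*<\tilde r$, one more run of the corresponding decision algorithm at $r=r^*$ produces the two centers. The assignment of the points then takes $O(n)$ time.

\begin{theorem}\label{thm:exact}
For $n$ pairs of points in the plane, an optimal bichromatic 2-center can be computed in $O(n\log^4 n)$ deterministic time, and in $O(n\log^3 n)$ expected time.
\end{theorem}

\section{The Approximation Algorithm}\label{sec:approx}

Let $0<\eps\le1/2$. We reduce the input to $O(\eps^{-5/2})$ pairs and apply Theorem~\ref{thm:exact}. The reduction refines one of Wang and Xue~\cite{WX}, who round to a grid and keep $O(1/\eps)$ partners of each grid point. As they do, we allow the floor function.

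Wang and Xue give an $O(n)$-time algorithm that is exact whenever $\tilde r\ge10r^*$. We run it and keep its output if it is a valid cover better than the one found below. So we may assume $\tilde r<10r^*$.

Put $\eta=\eps\tilde r/100$, and round each point to a nearest vertex of a grid of spacing $\eta$. Let $T$ be the set of rounded pairs, regarded as unordered, and let $V$ be the set of their $O(\eps^{-2})$ points. For $a\in V$, let $T_a$ be the set of its partners in $T$. The next lemma is the classical approximation of a convex polygon (cf.~\cite{Dudley}).

\begin{lemma}\label{lem:kernel}
In $O(n+\eps^{-2})$ total time we can choose nonempty subsets $T'_a\subseteq T_a$ of size $O(\eps^{-1/2})$ such that every point of $T_a$ is within distance $\eta$ of the convex hull of $T'_a$.
\end{lemma}
\begin{proof}
After one radix sort, all convex hulls of the sets $T_a$ are computed in linear total time. Each hull has perimeter $O(\tilde r)$ and total turning angle at most $2\pi$. Greedily cut its boundary at vertices into $O(\eps^{-1/2})$ chains, each of which is either a single edge, or has length at most $\sqrt\eps\,\tilde r/10$ and turning angle at most $\sqrt\eps/10$. Every chain lies within distance $\eta$ of its chord. Let $T'_a$ consist of the cut vertices.
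\end{proof}

Let $T'=\{(a,b):a\in V,\ b\in T'_a\}$. This is a subset of $T$ of size $O(\eps^{-5/2})$.

\begin{lemma}\label{lem:core}
If two disks bichromatically cover $T'$, then increasing their radii by $2\eta$ gives a bichromatic cover of $S$.
\end{lemma}
\begin{proof}
Every point of $V$ occurs in $T'$, so the union of the disks contains $V$. Let $(a,b)\in T$, and let $D$ be either disk. If $a\notin D$, then $T'_a\subseteq D$, so $b$ is within distance $\eta$ of $D$. By Lemma~\ref{lem:crit}, the disks enlarged by $\eta$ bichromatically cover $T$. A further $\eta$ accounts for the rounding.
\end{proof}

Since $T'\subseteq T$, its optimal radius is at most $r^*+\eta$. Solving $T'$ by Theorem~\ref{thm:exact} and applying Lemma~\ref{lem:core} gives a cover of $S$ with radius at most $r^*+3\eta\le(1+\eps)r^*$.

\begin{theorem}
For $n$ pairs of points in the plane, a $(1+\eps)$-approximate bichromatic 2-center can be computed deterministically in $O(n+(1/\eps)^{5/2}\log^4(1/\eps))$ time.
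\end{theorem}

\end{document}
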